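\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[osf]{mathpazo}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\bmdefine{\A}{A}\bmdefine{\B}{B}\bmdefine{\M}{M}\bmdefine{\T}{T}
\bmdefine{\St}{S}\bmdefine{\U}{U}\bmdefine{\Fm}{Fm}
\bmdefine{\leibniz}{\varOmega}\bmdefine{\btau}{\tau}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ModstarL}{\mathsf{Mod}^{*}\LL}
\newcommand{\ck}{\omega_{1}^{\mathrm{CK}}}
\newcommand{\op}[1]{\mathrm{#1}}
\newcommand{\rel}[1]{\mathit{#1}}
\newcommand{\bb}{\mathsf{b}}\newcommand{\cc}{\mathsf{c}}
\newcommand{\tk}{\mathsf{t}}\newcommand{\ee}{\mathsf{e}}
\newcommand{\dn}{^{\downarrow}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}%
\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

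\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Implicit definability of truth in finite-valued logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truth sets of a propositional logic are implicitly definable when each of its reduced models is determined by its algebra. For protoalgebraic logics this is known to amount to definability by equations. We determine what it amounts to for logics of finite matrices in general. First, deciding whether the logic of a finite matrix has implicitly definable truth sets is $\Pi^1_1$-complete, even in a fixed finite language, and the same holds for small truth sets. Thus the injectivity and the order-reflection of the Leibniz operator have no syntactic characterization of the kind known for the other levels of the Leibniz hierarchy. Equational definability, by contrast, is complete for $\mathbf{EXPTIME}$. Second, we obtain a sharp Beth theorem. Implicitly definable truth sets of the logic of a finite matrix are defined by an infinitary $\Sigma_\alpha$ formula with $\alpha$ below the Church--Kleene ordinal, and no smaller bound is possible. In particular, they need not be first-order definable. For finitary logics in countable languages the exact bound is $\omega_1$.
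\end{abstract}

\maketitle

\section{Introduction}
\blfootnote{\textit{Keywords}: Abstract algebraic logic, truth predicate, Leibniz hierarchy, finite matrix, implicit definability, Beth theorem, analytical hierarchy, infinitary logic.}
\blfootnote{2020 \textit{Mathematics Subject Classification}: 03G27, 03B50, 03C40, 03C75, 03D35.}

In abstract algebraic logic a propositional logic $\LL$ is studied through the class $\ModstarL$ of its reduced models \cite{BP89,Cz01,Fo16}. These are pairs $\langle\A,F\rangle$ consisting of an algebra and a \textit{truth set} $F\subseteq A$. Passing from $\ModstarL$ to a class of algebras loses no information exactly when $F$ can be recovered from $\A$. In this case the truth sets of $\LL$ are said to be \textit{implicitly definable}. In the familiar examples the recovery is explicit, because $F$ is the set of solutions of a fixed set of equations.

Whether implicit definitions of truth can always be made explicit, as in Beth's theorem for first-order logic, is a basic question of the theory. Work of Blok and Pigozzi, Herrmann, Czelakowski and Jansana, and Raftery \cite{BP89,He97,CzJa00,Ra06} shows that implicit and equational definability coincide for protoalgebraic logics and for logics with a single unary connective. Raftery also showed that they differ in general. Moraschini \cite{Mo18} then added to the Leibniz hierarchy some intermediate conditions, notably that truth sets be \textit{small}, i.e., least among the non-empty deductive filters. He proved that, in a countable language, implicit definability and smallness are equivalent, respectively, to the injectivity and the order-reflection of the Leibniz operator on theories. These results leave two matters open. One is whether the two conditions have syntactic characterizations, as the classical levels of the hierarchy do. The other is which form of explicit definability corresponds to implicit definability. We settle both, and the obstructions already occur among logics of finite matrices.

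For logics given by Hilbert calculi, classification in the Leibniz hierarchy is undecidable \cite{Mo18c}. For finite matrices the known results point the other way: protoalgebraicity, equivalentiality and (weak) algebraizability are complete for $\mathbf{EXPTIME}$, and equational definability of truth is hard for $\mathbf{EXPTIME}$ and belongs to $\mathbf{2EXPTIME}$ \cite{Mo19}. We first observe that the last problem is also in $\mathbf{EXPTIME}$, with or without parameters (Theorem \ref{Thm:Exptime}). Our main result is that the four levels which lie below these in \cite{Mo18} behave as badly as their definitions allow. For finite matrices in one fixed finite language, implicit definability, smallness and their ``almost'' versions are all $\Pi^1_1$-complete (Theorem \ref{Thm:Complete}). We know of no earlier undecidability result for these levels in the case of finite matrices. It follows that none of them can be characterized by the existence of sets of formulas or equations obeying prescribed rules. The same construction shows that the transfer theorems of \cite{Mo18} need infinitely many variables, even for finite-valued logics (Corollary \ref{Cor:Consequences}).

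We then turn to explicit definitions. The interpolation theorems of L\'opez-Escobar and Barwise readily imply that implicitly definable truth sets of a finitary logic in a countable language are defined by an infinitary $\Sigma_\alpha$ formula. Here $\alpha<\omega_1$ in general, and $\alpha$ is below the first non-recursive ordinal $\ck$ for finite matrices (Theorem \ref{Thm:Beth}). One might expect much simpler definitions to suffice, since the models of a finitary logic form a universal Horn class. We prove that both bounds are optimal (Theorem \ref{Thm:Optimal}). In particular, there is a finite matrix whose logic has truth sets that are implicitly definable but not first-order definable.

Both lower bounds come from one construction, presented in Sections \ref{Sec:Construction} and \ref{Sec:Reduced}. It turns the requirement that a matrix be reduced into an arbitrary first-order condition on an expansion of the natural numbers. Two of its ingredients have precedents. Coding structures in powers of a finite algebra, and discarding the tuples in which an absorbing element occurs, is a method of McKenzie \cite{McK96}; see also \cite{Ja08}. The idea of forcing a designated element to be identified with a known one, unless a witness separates them, appears in the uncountable counterexample of \cite[Section 6]{Mo18}.

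\section{Matrix semantics}

We follow the terminology of \cite{Fo16,Mo18}. A \textit{logic} $\LL$ is a substitution-invariant consequence relation $\vdash_\LL$ on the algebra $\Fm$ of formulas in countably many variables. A \textit{matrix} is a pair $\langle\A,F\rangle$ with $F\subseteq A$, and the members of $F$ are called \textit{designated}. If every rule of $\LL$ is valid in $\langle\A,F\rangle$, the matrix is a \textit{model} of $\LL$ and $F$ is a \textit{filter} of $\LL$ on $\A$. The filters on $\Fm$ are the \textit{theories}. By a \textit{finite matrix} we mean one whose universe and language are finite. As an input to an algorithm, it is given by listing its elements, its operation tables and its truth set.

The \textit{Leibniz congruence} $\leibniz^{\A}F$ is the largest congruence of $\A$ for which $F$ is a union of blocks. The matrix $\langle\A,F\rangle$ is \textit{reduced} if $\leibniz^{\A}F$ is the identity, and its \textit{reduction} is its quotient by $\leibniz^{\A}F$. The reduction is reduced and validates the same rules. The class of reduced models of $\LL$ is denoted by $\ModstarL$.

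A \textit{basic translation} of $\A$ is a unary map obtained from a basic operation by fixing all arguments but one. Two elements are related by $\leibniz^{\A}F$ if and only if no unary polynomial function sends exactly one of them into $F$. It suffices to test compositions of basic translations, the empty composition included. This gives at once:

\begin{Lemma}\label{Lem:Leibniz}
Let $\langle\A,F\rangle$ be a matrix, and write $\equiv$ for $\leibniz^{\A}F$.
\begin{enumerate}[\normalfont 1.]
\item If $Z\subseteq A\smallsetminus F$ is closed under basic translations, then $a\equiv b$ for all $a,b\in Z$.
\item If $a\in F\Leftrightarrow b\in F$, and $p(a)\equiv p(b)$ for every basic translation $p$, then $a\equiv b$.
\end{enumerate}
\end{Lemma}

The next result is standard; see \cite[Theorems 4.4 and 4.7]{Fo16}.

\begin{Lemma}\label{Lem:Powers}
The logic of a finite matrix $\langle\M,D\rangle$ is finitary. Each of its reduced models is isomorphic to the reduction of $\langle\B,B\cap D^I\rangle$ for some set $I$ and some subalgebra $\B$ of $\M^I$.
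\end{Lemma}

\begin{Definition}
The truth sets of $\LL$ are
\begin{enumerate}[\normalfont 1.]
\item \textit{implicitly definable} if $\langle\A,F\rangle,\langle\A,G\rangle\in\ModstarL$ implies $F=G$;
\item \textit{small} if $F$ is the least non-empty filter of $\LL$ on $\A$ whenever $\langle\A,F\rangle\in\ModstarL$;
\item \textit{parametrically equationally definable} if there is a set of equations $\btau(x,\vec y)$ such that $F=\{a:\A\vDash\btau(a,\vec c)\text{ for all }\vec c\in A\}$ whenever $\langle\A,F\rangle\in\ModstarL$;
\item \textit{equationally definable} if there is such a set without parameters $\vec y$.
\end{enumerate}
The prefix \textit{almost} restricts a condition to reduced models with non-empty truth set.
\end{Definition}

Smallness implies both almost smallness and implicit definability, and each of these implies almost implicit definability. Equational definability implies smallness. We use the following results of \cite[Corollary 3.10, Lemma 5.2, Theorems 5.6, 7.3 and 7.4]{Mo18}.

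\begin{Theorem}[Moraschini]\label{Thm:Moraschini}
Let $\LL$ be a logic in a countable language. Its truth sets are
\begin{enumerate}[\normalfont 1.]
\item equationally definable if and only if they are almost parametrically equationally definable and $\LL$ has theorems;
\item (almost) implicitly definable if and only if $\leibniz\Gamma=\leibniz\Delta$ implies $\Gamma=\Delta$ for all (non-empty) theories $\Gamma,\Delta$;
\item (almost) small if and only if $\leibniz\Gamma\subseteq\leibniz\Delta$ implies $\Gamma\subseteq\Delta$ for all (non-empty) theories $\Gamma,\Delta$.
\end{enumerate}
\end{Theorem}

\section{Explicit definability}

This section contains the upper bounds. The first one refines the algorithm of \cite{Mo19} by noting that the relevant free algebra carries few filters.

\begin{Theorem}\label{Thm:Exptime}
Whether the logic of a finite matrix has equationally definable truth sets is an $\mathbf{EXPTIME}$-complete problem. Almost parametrized equational definability also belongs to $\mathbf{EXPTIME}$.
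\end{Theorem}

\begin{proof}
Hardness is proved in \cite{Mo19}. For the upper bounds we may assume that the matrix $\langle\M,D\rangle$ is reduced. Let $\LL$ be its logic and let $\T$ be the algebra of binary term functions of $\M$, with free generators $x,y$. Let $\btau$ be the set of pairs of members of $T$ that agree on $D\times M$. We claim that the truth sets of $\LL$ are almost parametrically equationally definable if and only if, for every filter $\Gamma$ on $\T$,
\begin{equation}\label{Eq:Test}
y\in\Gamma\text{ and }\btau\subseteq\leibniz^{\T}\Gamma\quad\text{imply}\quad x\in\Gamma.
\end{equation}

Assume \eqref{Eq:Test}, and let $\langle\A,F\rangle$ be a reduced model with an element $b\in F$. By Lemma \ref{Lem:Powers}, $\A$ lies in the variety generated by $\M$, and $\btau(a,c)$ holds for all $a\in F$ and $c\in A$. Conversely, suppose that $\btau(a,c)$ holds for all $c$. Let $h\colon\T\to\A$ send $x$ to $a$ and $y$ to $b$. The filter $\Gamma=h^{-1}[F]$ contains $y$, and $\btau\subseteq\mathrm{Ker}(h)\subseteq\leibniz^{\T}\Gamma$. Hence $a\in F$.

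Now assume that $\btau'(x,\vec z)$ defines the non-empty truth sets. Then $\btau'(x,\vec t\,)\subseteq\btau$ for all $\vec t\in T$: this is trivial if $D=\emptyset$, and otherwise holds because $\btau'$ defines $D$. If $\Gamma$ satisfies the hypothesis of \eqref{Eq:Test}, the class of $x$ therefore solves $\btau'$ for all parameters in the reduction of $\langle\T,\Gamma\rangle$. So $x\in\Gamma$, and the claim follows.

Put $n=|M|$. By the definition of $\LL$, the filters on $\T$ are the intersections of families of sets $\{t\in T:t(a,b)\in D\}$ with $a,b\in M$. So there are at most $2^{n^2}$ of them. Moreover $|T|\leq n^{n^2}$, and the operation tables of $\T$ can be built in exponential time. Partition refinement computes a Leibniz congruence in time polynomial in these tables. Hence \eqref{Eq:Test} can be checked in exponential time. Finally, $\LL$ has theorems exactly when some member of $T$ has range included in $D$, so Theorem \ref{Thm:Moraschini}(1) covers equational definability.
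\end{proof}

To capture implicit definability we need the infinitary logic $L_{\omega_1\omega}$. Its $\Sigma_0$ and $\Pi_0$ formulas are the finite quantifier-free ones. For $0<\alpha<\omega_1$, a $\Sigma_\alpha$ formula is a countable disjunction of formulas $\exists\vec y\,\chi$, where each $\chi$ is $\Pi_\beta$ for some $\beta<\alpha$. The $\Pi_\alpha$ formulas are defined dually \cite{AK00}.

\begin{Definition}
The truth sets of $\LL$ are \textit{$\Sigma_\alpha$-definable} if there is a $\Sigma_\alpha$ formula $\psi(x)$, in the algebraic language of $\LL$ with equality, such that $F=\{a:\A\vDash\psi(a)\}$ for every $\langle\A,F\rangle\in\ModstarL$.
\end{Definition}

\begin{Theorem}\label{Thm:Beth}
The truth sets of a finitary logic $\LL$ in a countable language are implicitly definable if and only if they are $\Sigma_\alpha$-definable for some $\alpha<\omega_1$. If $\LL$ is the logic of a finite matrix, one can take $\alpha<\ck$.
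\end{Theorem}

\begin{proof}
Only the ``only if'' part needs proof. Interpret a unary predicate $P$ as the truth set. Then $\ModstarL$ is axiomatized by the conjunction $\chi(P)$ of the Horn sentences that express the finite rules of $\LL$ and of
\[
\forall x\,\forall y\,\Bigl(\bigwedge_{\varphi}\forall\vec z\,\bigl(P(\varphi(x,\vec z))\leftrightarrow P(\varphi(y,\vec z))\bigr)\to x\thickapprox y\Bigr).
\]
Implicit definability says that $\chi(P)\land P(c)$ entails $\chi(P')\to P'(c)$, where $P'$ and $c$ are new symbols. Craig interpolation holds in $L_{\omega_1\omega}$ \cite{LE65}, so there is an interpolant $\psi(c)$ in which neither $P$ nor $P'$ occurs. Then $\psi(x)$ defines the truth sets.

For a finite matrix the conjunctions in $\chi$ are recursive, so $\chi$ belongs to the countable admissible set $L_{\ck}$. Interpolation holds in every countable admissible fragment \cite{Ba69}, so $\psi$ can be chosen in $L_{\ck}$. Its height is then below $\ck$. By induction, a formula of height $\xi$ is equivalent both to a $\Sigma_{2\xi+1}$ and to a $\Pi_{2\xi+1}$ formula. This gives the two bounds.
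\end{proof}

\section{Matrices built from relational structures}\label{Sec:Construction}

Throughout, $\sigma$ is a finite relational signature whose symbols have positive arity and include a binary symbol $E$. A \textit{conjunction} is a finite, possibly empty, conjunction of atomic $\sigma$-formulas, where equalities are allowed.

\begin{Definition}
A \textit{path axiom} $\rho$ consists of two conjunctions $\gamma_\rho(\vec x)$ and $\delta_\rho(\vec x,\vec y)$ and a finite set $\Theta_\rho$ of conjunctions in $\vec x$, where $\vec x$ and $\vec y$ have the same length $k_\rho\geq1$. A $k_\rho$-tuple $\vec r$ in a structure $\St$ is \textit{$\rho$-good} if there are tuples $\vec r=\vec r_0,\dots,\vec r_n$, with $n\geq0$, such that
\[
\St\vDash\delta_\rho(\vec r_i,\vec r_{i+1})\text{ for all }i<n\quad\text{and}\quad\St\vDash\theta(\vec r_n)\text{ for some }\theta\in\Theta_\rho.
\]
Otherwise it is \textit{$\rho$-bad}. A \textit{path theory} $\Phi$ is a finite set of path axioms. A \textit{model} of $\Phi$ is a non-empty structure in which, for each $\rho\in\Phi$, all tuples satisfying $\gamma_\rho$ are $\rho$-good.
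\end{Definition}

\begin{Definition}
A set $K\subseteq S$ is \textit{independent} in $\St$ if $s,u\in K$ and $E(s,u)$ imply $s=u$. In this case $\langle\St,K\rangle$ is a \textit{marked structure}. We put
\[
K\dn\coloneqq\{s\in S:E(s,u)\text{ for some }u\in K\}.
\]
A \textit{kernel} of $\St$ is an independent set $K$ with $K\dn=S$.
\end{Definition}

Fix a path theory $\Phi$. With every $\sigma$-structure $\St$ we associate an algebra $\A(\St)$. Its elements are $\bot$, $\top$, and the following pairwise distinct objects, where $s,u\in S$, $\rho\in\Phi$ and $\vec r\in S^{k_\rho}$:
\begin{itemize}
\item the \textit{points} $s$;
\item the \textit{bits} $\bb_s$;
\item the \textit{copies} $\cc_{s,\rho,\vec r}$ such that $\St\vDash\gamma_\rho(\vec r)$;
\item the \textit{tokens} $\tk_{\rho,\vec r}$;
\item the \textit{edges} $\ee_{s,u}$ such that $\St\vDash E(s,u)$.
\end{itemize}
The algebra has constants for $\bot$ and $\top$ and the operations below, where $R\in\sigma$, $\rho\in\Phi$ and $\theta\in\Theta_\rho$. All the letters $s,u,v,\vec r,\vec u$ range over points. In every case not listed, the value is $\bot$.
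\begin{align*}
\op{eq}(s,u)&=\top&&\text{if }s=u\\
R(\vec u)&=\top&&\text{if }\St\vDash R(\vec u)\\
\op{bit}(s)&=\bb_s\\
\op{copy}_\rho(s,\vec r)&=\cc_{s,\rho,\vec r}&&\text{if }\St\vDash\gamma_\rho(\vec r)\\
\op{start}_\rho(\cc_{s,\rho,\vec r},s,\vec r)&=\tk_{\rho,\vec r}\\
\op{step}_\rho(\tk_{\rho,\vec r},\vec r,\vec u)&=\tk_{\rho,\vec u}&&\text{if }\St\vDash\delta_\rho(\vec r,\vec u)\\
\op{stop}_{\rho,\theta}(\tk_{\rho,\vec r},\vec r)&=\top&&\text{if }\St\vDash\theta(\vec r)\\
\op{edge}(s,u)&=\ee_{s,u}&&\text{if }\St\vDash E(s,u)\\
\op{move}(\ee_{s,u},s,u,v)&=\ee_{s,v}&&\text{if }\St\vDash E(s,v)\\
\op{base}(\bb_s)=\op{base}(\cc_{s,\rho,\vec r})&=s.
\end{align*}
The language is finite and depends only on $\sigma$ and $\Phi$. Every operation returns $\bot$ when one of its arguments is $\bot$. We call $\op{eq}$ and the operations $R$ the \textit{tests}. A token $\tk_{\rho,\vec r}$ is \textit{good} or \textit{bad} according as $\vec r$ is $\rho$-good or $\rho$-bad.

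For a marked structure $\langle\St,K\rangle$ we define the matrix $\MM(\St,K)\coloneqq\langle\A(\St),D(K)\rangle$, where
\[
D(K)\coloneqq\{\top\}\cup\{\text{all copies}\}\cup\{\bb_s:s\in K\}\cup\{\ee_{s,u}:u\in K\}.
\]
Its logic is denoted by $\LL(\St,K)$.

The idea is as follows. Copies are always designated, whereas a bit may or may not be. A designated bit $\bb_s$ can be told apart from a copy $\cc_{s,\rho,\vec r}$ only by starting a token and leading it to a stop. So if some axiom of $\Phi$ fails, the reduction identifies every designated bit with a copy, and the algebra reveals $K$. If $\Phi$ holds, no such identification occurs. The edges then ensure that the algebra still reveals $K\dn$.

We first show that a finite marked structure can account for infinite ones. Fix $m\in\N$ such that at most $m$ points occur, directly or as subscripts, in any tuple of arguments of a basic operation. This number depends only on $\sigma$ and $\Phi$.

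Given a marked structure $\langle\St,K\rangle$ and a finite $Y\subseteq S$, partition $S$ into the singletons of members of $Y$ and the sets $K\smallsetminus Y$ and $S\smallsetminus(K\cup Y)$, omitting empty blocks. Let a relation hold of a tuple of blocks when it holds of some representatives, and mark the blocks included in $K$. An $E$-pair of marked blocks comes from an $E$-pair inside $K$, so the two blocks coincide. We thus obtain a marked structure $\langle\St,K\rangle/Y$ with at most $|Y|+2$ elements.

\begin{Definition}
A finite marked structure $\langle\U,P\rangle$ \textit{approximates} $\langle\St,K\rangle$ if every $X\subseteq S$ with $|X|\leq m$ is included in a finite $Y\subseteq S$ such that $\langle\St,K\rangle/Y$ is isomorphic to an induced substructure of $\langle\U,P\rangle$.
\end{Definition}

\begin{Lemma}\label{Lem:Models}
If $\langle\U,P\rangle$ approximates $\langle\St,K\rangle$, then $\MM(\St,K)$ is a model of $\LL(\U,P)$.
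\end{Lemma}

\begin{proof}
Let $g\colon\Fm\to\A(\St)$ be an evaluation with $g[\Gamma]\subseteq D(K)$ and $g(\varphi)\notin D(K)$. We refute the rule $\Gamma\vdash\varphi$ in $\MM(\U,P)$. If $g(\varphi)\neq\bot$, put $X=\emptyset$. Otherwise choose a minimal subformula $\chi$ of $\varphi$ with $g(\chi)=\bot$, and let $X$ be the set of points occurring in the values of the immediate subformulas of $\chi$. In both cases $|X|\leq m$.

Compose the quotient map for a suitable $Y\supseteq X$ with an embedding into $\U$. This gives a homomorphism $h\colon\St\to\U$ such that $K=h^{-1}[P]$. As the members of $X$ form singleton blocks, $h$ also reflects atomic formulas, including equalities, on tuples from $X$. Extend $h$ to a map from $A(\St)$ to $A(\U)$ by fixing $\bot$ and $\top$ and acting on subscripts. For every basic operation $f$ we have:
\begin{enumerate}[\normalfont 1.]
\item $a\in D(K)$ if and only if $h(a)\in D(P)$;
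\item if $f(\vec a)\neq\bot$, then $f(h\vec a)=h(f(\vec a))$;
\item if $f(\vec a)=\bot$ and all points occurring in $\vec a$ belong to $X$, then $f(h\vec a)=\bot$.
\end{enumerate}
Indeed, whether a clause applies to $\vec a$ depends only on the kinds of its entries, their labels $\rho$, and the atomic formulas satisfied by the points occurring in it.

Let $g'$ be the evaluation in $\A(\U)$ with $g'(x)=h(g(x))$ for each variable $x$. By 2 and induction, $g'(\psi)=h(g(\psi))$ whenever $g(\psi)\neq\bot$. So $g'[\Gamma]\subseteq D(P)$ by 1. If $g(\varphi)\neq\bot$, then also $g'(\varphi)\notin D(P)$ by 1. Otherwise $g'(\chi)=\bot$, by definition if $\chi$ is a variable and by 3 if it is not. Then $g'(\varphi)=\bot\notin D(P)$.
\end{proof}

\begin{Lemma}\label{Lem:Kernels}
Let $\St$ be a model of $\Phi$ and $K$ a kernel of $\St$. The blocks of $\leibniz^{\A(\St)}D(K)$ are the set $Z$ consisting of $\bot$ and the bad tokens, and the singletons of the remaining elements.
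\end{Lemma}

\begin{proof}
A step from a bad token gives a bad token or $\bot$, and every other operation sends it to $\bot$. So $Z$ is included in a block, by Lemma \ref{Lem:Leibniz}(1).

Say that a unary polynomial function \textit{isolates} $a$ if it sends $a$ into $D(K)$ and all other elements to $\bot$. In this case $\{a\}$ is a block. A point $s$ is isolated by $\op{eq}(x,s)$. A good token $\tk_{\rho,\vec r}$, with witnesses $\vec r_0,\dots,\vec r_n$ and $\theta$, is isolated by
\[
p_{\rho,\vec r}(x)\coloneqq\op{stop}_{\rho,\theta}\bigl(\op{step}_\rho(\cdots\op{step}_\rho(x,\vec r_0,\vec r_1)\cdots,\vec r_{n-1},\vec r_n),\vec r_n\bigr).
\]
For a copy $\cc_{s,\rho,\vec r}$ the tuple $\vec r$ is $\rho$-good, since $\St$ is a model of $\Phi$. So the copy is isolated by $p_{\rho,\vec r}(\op{start}_\rho(x,s,\vec r))$. An edge $\ee_{s,u}$ is isolated by $\op{move}(x,s,u,v)$, where $v\in K$ and $E(s,v)$. Such a $v$ exists because $K$ is a kernel.

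There remain the bits, $\top$ and the members of $Z$. Among these, $\op{eq}(\op{base}(x),s)$ is designated only at $\bb_s$. Finally, $\top$ is designated and the members of $Z$ are not.
\end{proof}

Consequently, for all kernels $K$ of a model $\St$ of $\Phi$, the reductions of $\MM(\St,K)$ have the same algebra. We denote it by $\A^*(\St)$. The class of $\bb_s$ is designated in the reduction if and only if $s\in K$.

\section{The reduced models}\label{Sec:Reduced}

Fix a path theory $\Phi$ and a finite non-empty marked structure $\langle\U,P\rangle$, and let $\LL\coloneqq\LL(\U,P)$. We now describe \textit{all} reduced models of $\LL$. Since $\top$ is a theorem, filters are non-empty, and the trivial algebra carries just one filter.

Every algebra $\A$ in the language of $\LL$ determines a possibly empty $\sigma$-structure $\St_{\A}$. Its universe is $S_{\A}\coloneqq\{a\in A:\op{eq}(a,a)=\top\}$, and $R$ holds of $\vec a\in S_{\A}$ when $R^{\A}(\vec a)=\top$. For $F\subseteq A$ we put
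\[
K_F\coloneqq\{s\in S_{\A}:\op{bit}(s)\in F\}.
\]

Let $\langle\A,F\rangle$ be a non-trivial reduced model of $\LL$. By Lemma \ref{Lem:Powers} it is the reduction of $\langle\B,G\rangle$, where $\B$ is a subalgebra of $\A(\U)^I$, the set $I$ is non-empty, and $G=B\cap D(P)^I$. Let $q\colon\B\to\A$ be the quotient map and $\equiv$ its kernel, so that $G=q^{-1}[F]$.

Let $\St$ be the substructure of $\U^I$ induced on $S\coloneqq B\cap U^I$, and put $K\coloneqq S\cap P^I$. Independence can be checked coordinatewise, so $K$ is independent. Applying the projections $\St\to\U$ to points and subscripts, we identify each element of $A(\St)\smallsetminus\{\bot\}$ with an element of $A(\U)^I$. The members of $B$ of this form are called \textit{regular}. A regular element belongs to $G$ exactly when it belongs to $D(K)$. A member of $B$ is \textit{void} if one of its coordinates is $\bot$. Void elements are neither regular nor designated.

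\begin{fact}\label{Fact:Regular}
Let $f$ be a non-constant basic operation other than $\op{base}$, and $\vec b\in B$. Then $f^{\B}(\vec b)$ is void unless all entries of $\vec b$ are regular and $f^{\A(\St)}(\vec b)\neq\bot$. In the latter case $f^{\B}(\vec b)=f^{\A(\St)}(\vec b)$. Moreover, $\op{base}^{\B}(b)$ is either void or a member of $S$.
\end{fact}

\begin{proof}
The operation $f$ is defined by a single clause. This clause requires all arguments, except possibly the first, to be points. If the first argument is not required to be a point, the clause specifies it completely in terms of the other arguments. Apart from this, it only imposes a conjunction on the points.

Suppose that $f^{\B}(\vec b)$ is not void. Then the clause applies at every coordinate. So the point arguments lie in $B\cap U^I=S$, and the remaining argument is the regular element that they specify. A conjunction holds in $\St$ if and only if it holds at every coordinate. Hence the clause applies in $\A(\St)$, with the same value. Conversely, if it applies in $\A(\St)$, it applies at every coordinate. The last statement holds because the values of $\op{base}$ in $\A(\U)$ are points or $\bot$.
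\end{proof}

\begin{fact}\label{Fact:Points}
We have $q^{-1}[S_{\A}]=S$, and $q$ restricts to an isomorphism from $\St$ onto $\St_{\A}$ that maps $K$ onto $K_F$.
\end{fact}

\begin{proof}
The value of a test in $\B$ is either $\top$ or void, and no void element is $\equiv$-related to $\top$. So a test has value $\top$ at $q(\vec b)$ if and only if it has value $\top$ at $\vec b$. By Fact \ref{Fact:Regular} this happens exactly when $\vec b$ lies in $S$ and satisfies the corresponding atomic formula. Applied to $\op{eq}$, this shows that $q^{-1}[S_{\A}]=S$ and that $q$ is injective on $S$. Applied to the other tests, it gives the isomorphism. Finally, $\bb_s\in G$ if and only if $s\in K$.
\end{proof}

From now on we identify $\langle\St,K\rangle$ with $\langle\St_{\A},K_F\rangle$. Let $Z\subseteq B$ consist of the void elements, the regular tokens that are bad in $\St$, and the regular edges $\ee_{s,u}$ with $s\notin K\dn$. Call $b\in B$ \textit{idle} if every basic translation other than $\op{base}$ sends $b$ into $Z$.

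\begin{fact}\label{Fact:Idle}\
\begin{enumerate}[\normalfont 1.]
\item Every member of $Z$ is $\equiv$-related to $\bot$.
\item The following are idle: the elements that are not regular, $\top$, the bits $\bb_s$, and the copies $\cc_{s,\rho,\vec r}$ for which $\vec r$ is $\rho$-bad.
\item Let $b$ and $c$ be idle, with $b\in G\Leftrightarrow c\in G$. If $\op{base}(b)$ and $\op{base}(c)$ are equal or both void, then $b\equiv c$.
\end{enumerate}
\end{fact}

\begin{proof}
1. The set $Z$ is disjoint from $G$, since $\ee_{s,u}\in G$ implies $s\in K\dn$. Basic translations send void elements to void elements. By Fact \ref{Fact:Regular}, a non-void image of a bad token arises from a step and is again a bad token. Likewise, a non-void image of $\ee_{s,u}$ has the form $\ee_{s,v}$. So Lemma \ref{Lem:Leibniz}(1) applies.

2. Use Fact \ref{Fact:Regular}. No clause other than that of $\op{base}$ accepts $\top$ or a bit. The only other clause accepting $\cc_{s,\rho,\vec r}$ is that of $\op{start}_\rho$, which returns $\tk_{\rho,\vec r}$.

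3. This follows from 1 and Lemma \ref{Lem:Leibniz}(2).
\end{proof}

\begin{fact}\label{Fact:Dominated}
$K_F\dn=\{s\in S_{\A}:\op{edge}^{\A}(s,u)\neq\bot\text{ for some }u\in S_{\A}\}$.
\end{fact}

\begin{proof}
If $E(s,u)$ and $u\in K$, then $\op{edge}^{\A}(s,u)\in F$, whereas $\bot\notin F$. If $s\notin K\dn$, then $\op{edge}^{\B}(s,u)\in Z$ for all $u\in S$, and Fact \ref{Fact:Idle}(1) applies.
\end{proof}

The following set depends only on $\A$, and is included in $F$:
\[
C\coloneqq\{\top\}\cup\{\op{copy}^{\A}_\rho(s,\vec r):s,\vec r\in S_{\A},\ \rho\in\Phi,\ \St_{\A}\vDash\gamma_\rho(\vec r)\}.
\]

\begin{fact}\label{Fact:Truth}
An element $a\in A$ belongs to $F$ if and only if one of the following holds:
\begin{enumerate}[\normalfont (i)]
\item $a\in C$;
\item $a=\op{edge}(s,u)$, where $\St_{\A}\vDash E(s,u)$ and $u\in K_F$;
\item $a=\op{bit}(s)$, where $s\in K_F$;
\item $\op{base}(a)=s$ and $a\neq\op{bit}(s)$, where $s\in S_{\A}\smallsetminus K_F$.
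\end{enumerate}
\end{fact}

\begin{proof}
Write $a=q(b)$. Clearly each of (i)--(iii) implies $a\in F$. Suppose that (iv) holds and $b\notin G$. Then $\op{base}(b)=s$ by Fact \ref{Fact:Points}. If $b$ is regular, it must be a bit, since copies are designated. So $b$ is idle in any case. As $\bb_s\notin G$, Fact \ref{Fact:Idle}(3) gives $b\equiv\bb_s$, contrary to (iv).

Conversely, let $b\in G$. If $b$ is regular, one of (i)--(iii) holds. Otherwise $b$ is idle. If $\op{base}(b)$ is void, then $b\equiv\top$ and (i) holds. Suppose then that $\op{base}(b)=s\in S$. If $s\in K$, then $b\equiv\bb_s$ and (iii) holds. If $s\notin K$, then $\op{bit}(s)\notin F$ and (iv) holds.
\end{proof}

\begin{fact}\label{Fact:Least}
If $\St_{\A}$ is not a model of $\Phi$, then $F$ is the least filter of $\LL$ on $\A$.
\end{fact}

\begin{proof}
We first show that $q(b)\in C$ for every idle $b\in G$. If $\op{base}(b)$ is void, then $b\equiv\top$. Otherwise $\op{base}(b)=s\in S$, so $\St$ is non-empty. Since it is not a model of $\Phi$, some $\rho$-bad tuple $\vec r$ satisfies $\gamma_\rho$ for some $\rho\in\Phi$. The copy $\cc_{s,\rho,\vec r}$ is idle and designated, so $b\equiv\cc_{s,\rho,\vec r}$ by Fact \ref{Fact:Idle}(3).

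Every member of $G$ is idle, or a regular copy, or a regular edge $\ee_{s,u}$ with $\bb_u\in G$. As bits are idle, we obtain
\[
F\subseteq C\cup\{\op{edge}(s,u):\St_{\A}\vDash E(s,u)\text{ and }\op{bit}(u)\in C\}.
\]
Let $\Gamma_\rho(\vec y)$ consist of the formulas $\op{eq}(y_i,y_i)$ and of the tests corresponding to the conjuncts of $\gamma_\rho(\vec y)$. The following rules are valid in $\MM(\U,P)$:
\[
\emptyset\vdash\top,\qquad\op{eq}(x,x),\Gamma_\rho(\vec y)\vdash\op{copy}_\rho(x,\vec y),\qquad E(x,y),\op{bit}(y)\vdash\op{edge}(x,y).
\]
By the first two, every filter on $\A$ includes $C$. By the third, it then includes $F$.
\end{proof}

Collecting Facts \ref{Fact:Points} and \ref{Fact:Dominated}--\ref{Fact:Least}, we have proved:

\begin{Theorem}\label{Thm:Structure}
Let $\langle\A,F\rangle$ be a non-trivial reduced model of $\LL(\U,P)$.
\begin{enumerate}[\normalfont 1.]
\item $\St_{\A}$ embeds into a direct power of $\U$, the set $K_F$ is independent, and $\bot\notin F$.
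\item If $\St_{\A}$ is not a model of $\Phi$, then $F$ is the least filter on $\A$.
\item If $\langle\A,F'\rangle$ is also a reduced model, then $K_F\dn=K_{F'}\dn$. If moreover $K_F=K_{F'}$, then $F=F'$.
\end{enumerate}
\end{Theorem}

\section{Undecidability of implicit definability}

Let $\sigma_0$ be a finite relational signature containing $E$ and the symbols $\rel{Zero}$, $\rel{Succ}$, $\rel{Add}$ and $\rel{Mult}$. An \textit{$\omega$-structure} is a $\sigma_0$-structure whose reduct to these four symbols is isomorphic to $\N$, equipped with $\{0\}$ and the graphs of successor, addition and multiplication. We identify its universe with $\N$. The next lemma is the usual Morleyization argument, supplemented by one axiom that excludes non-standard numbers.

\begin{Lemma}\label{Lem:Morley}
For every first-order $\sigma_0$-sentence $\varphi$ there is a path theory $\Phi$, in a signature $\sigma\supseteq\sigma_0$, such that the $\sigma_0$-reducts of the models of $\Phi$ are exactly the $\omega$-structures satisfying $\varphi$. Each symbol of $\sigma$ is defined, in all models of $\Phi$, by a fixed first-order $\sigma_0$-formula.
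\end{Lemma}

\begin{proof}
Let $\gamma$ and the members of the finite set $\Theta$ be conjunctions. On non-empty structures, the sentence
\begin{equation}\label{Eq:Coherent}
\forall\vec x\,\Bigl(\gamma(\vec x)\to\exists\vec y\,\bigvee_{\theta\in\Theta}\theta(\vec x,\vec y)\Bigr)
\end{equation}
is equivalent to a path axiom $\rho$ on tuples $(\vec x,\vec y)$. Take $\gamma_\rho=\gamma$ and $\Theta_\rho=\Theta$, and let $\delta_\rho$ say that the first part $\vec x$ of the tuple is unchanged.

Add to $\varphi$, as a conjunct, the relational form of Robinson arithmetic. We may assume that $\varphi$ is built with $\neg,\land,\exists$ from the variables $\vec x=x_1,\dots,x_n$. For each subformula $\psi$ introduce $n$-ary symbols $R_\psi$ and $R'_\psi$. Consider the universal closures of the following formulas, where omitted arguments are $\vec x$:
\begin{gather*}
R_\psi\lor R'_\psi,\qquad\neg(R_\psi\land R'_\psi),\qquad R_\varphi,\qquad R_\psi\leftrightarrow\psi\quad(\psi\text{ atomic}),\\
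R_{\neg\psi}\leftrightarrow R'_\psi,\qquad R_{\psi\land\chi}\leftrightarrow R_\psi\land R_\chi,\qquad R_{\exists x_i\psi}\leftrightarrow\exists x_i\,R_\psi.
\end{gather*}
Each is equivalent to one or two sentences of the form \eqref{Eq:Coherent}, where $\gamma$ and $\Theta$ may be empty. By induction on subformulas, they hold exactly when $\varphi$ is true, each $R_\psi$ is defined by $\psi$, and each $R'_\psi$ by $\neg\psi$.

Let $\Phi$ consist of the corresponding path axioms and one more, in which $\gamma$ is empty, $\delta(x,y)$ is $\rel{Succ}(y,x)$ and $\Theta=\{\rel{Zero}(x)\}$. This axiom says that every element is reached from zero in finitely many steps. A model of Robinson arithmetic has this property exactly when it is isomorphic to $\N$.
\end{proof}

We can now prove our main result.

\begin{Theorem}\label{Thm:Complete}
There is a finite language in which the following four problems are $\Pi^1_1$-complete: given a finite matrix, to determine whether the truth sets of its logic are small, almost small, implicitly definable, or almost implicitly definable.

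The problems remain in $\Pi^1_1$ when the language is part of the input.
\end{Theorem}

\begin{proof}
The logic of a finite matrix is finitary, and its finite rules are decidable uniformly in the matrix. So ``$\Gamma$ is a theory'' is an arithmetical condition on $\Gamma$ and the matrix. The relation $\leibniz\Gamma$ is arithmetical in $\Gamma$. By Theorem \ref{Thm:Moraschini}, the four problems belong to $\Pi^1_1$.

For hardness, fix a $\Pi^1_1$-complete set $W\subseteq\N$ \cite[Chapter 16]{Ro67}. There is a first-order formula $\psi(x)$ of arithmetic with an extra unary predicate $\rel{Wit}$ such that
\[
e\notin W\iff\langle\N,\rel{Wit}\rangle\vDash\psi(e)\text{ for some interpretation of }\rel{Wit}.
\]
Let $\sigma_0$ consist of $E$, the arithmetical symbols, $\rel{Wit}$ and another unary symbol $\rel{Inp}$. Let $\Phi$ and $\sigma$ be given by Lemma \ref{Lem:Morley} for the sentence
\[
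\forall x\,\forall y\,E(x,y)\;\land\;\forall x\,(\rel{Inp}(x)\to\psi(x)).
\]
This fixes the algebraic language and the number $m$.

For $e\in\N$, let $\eta_e$ be the universal Horn sentence
\[
\forall x_0\dots x_e\,\Bigl(\rel{Zero}(x_0)\land\bigwedge_{i<e}\rel{Succ}(x_i,x_{i+1})\to\rel{Inp}(x_e)\Bigr).
\]
Let $\langle\U_e,P_e\rangle$ be the disjoint union of all marked $\sigma$-structures that satisfy $\eta_e$ and have universe $\{1,\dots,j\}$ with $1\leq j\leq m+e+3$. It is a finite marked structure. It satisfies $\eta_e$, because a tuple satisfying the premises of $\eta_e$ lies in a single summand. The finite matrix $\MM(\U_e,P_e)$ is computable from $e$. Let $\LL_e$ be its logic. It suffices to show that the truth sets of $\LL_e$ are small if $e\in W$, and are not even almost implicitly definable if $e\notin W$.

Let $e\in W$, and let $\langle\A,F\rangle$ be a non-trivial reduced model of $\LL_e$. The structure $\St_{\A}$ embeds into a power of $\U_e$, so it satisfies $\eta_e$. If it were a model of $\Phi$, it would be an expansion of $\N$ satisfying $\rel{Inp}(e)$, and hence $\psi(e)$. This is impossible, as $e\in W$. By Theorem \ref{Thm:Structure}(2), $F$ is the least filter on $\A$. So the truth sets of $\LL_e$ are small.

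Let $e\notin W$. Then $\Phi$ has a model $\St$ with universe $\N$ in which $\rel{Inp}=\{e\}$. Since $E$ is the total relation, $\{0\}$ and $\{1\}$ are kernels of $\St$. Let $K$ be either of them. Given $X\subseteq\N$ with $|X|\leq m$, put $Y=X\cup\{0,\dots,e\}$. The structure $\langle\St,K\rangle/Y$ has at most $m+e+3$ elements. It satisfies $\eta_e$, because the premises of $\eta_e$ hold only of the blocks $\{0\},\dots,\{e\}$. Thus $\langle\U_e,P_e\rangle$ approximates $\langle\St,K\rangle$. By Lemmas \ref{Lem:Models} and \ref{Lem:Kernels}, the reductions of $\MM(\St,\{0\})$ and $\MM(\St,\{1\})$ are reduced models of $\LL_e$ on the same algebra $\A^*(\St)$. Their truth sets are non-empty and differ at $\bb_0$.
\end{proof}

The usual syntactic characterizations in the Leibniz hierarchy assert that there exist sets of formulas or equations for which certain rules hold. Protoalgebraicity, for instance, amounts to the existence of a set $\Delta(x,y)$ such that $\emptyset\vdash\Delta(x,x)$ and $x,\Delta(x,y)\vdash y$. On finite matrices, any assertion that there exist sets with an arithmetical property is $\Sigma^1_1$. The first item below therefore excludes all characterizations of this kind. The second concerns the range of validity of the equational Beth theorem.

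\begin{Corollary}\label{Cor:Consequences}\
\begin{enumerate}[\normalfont 1.]
\item None of the four properties in Theorem \ref{Thm:Complete} is equivalent, for finite matrices, to a $\Sigma^1_1$ condition.
\item The set of finite matrices for whose logic implicit definability of truth implies equational definability is $\Sigma^1_1$-complete.
\item There is a finite matrix for whose logic the Leibniz operator is order-reflecting on the filters of every finitely generated algebra, but is not injective on theories.
\end{enumerate}
\end{Corollary}

\begin{proof}
1. No $\Pi^1_1$-complete set is $\Sigma^1_1$.

2. The complement of this set is obtained from a $\Pi^1_1$-complete set by removing a subset which, by Theorem \ref{Thm:Exptime}, is decidable. So it is $\Pi^1_1$ and non-empty. It is also $\Pi^1_1$-hard: send the removed matrices to a fixed one of its members, and leave the others unchanged.

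3. Take $\LL_e$ with $e\notin W$. By Theorem \ref{Thm:Moraschini} the Leibniz operator is not injective on its theories. Let $F$ and $G$ be filters on a finitely generated algebra $\B$, with $\theta\coloneqq\leibniz^{\B}F\subseteq\leibniz^{\B}G$. By Lemma \ref{Lem:Powers}, $\B/\theta$ lies in a variety generated by a finite algebra, so it is finite. As $\Phi$ has no finite model, $F/\theta$ is the least filter on $\B/\theta$. Now $\theta$ is compatible with $G$, so $G/\theta$ is a filter and $F\subseteq G$.
\end{proof}

\begin{problem}
Is implicit definability of truth decidable for finite matrices whose algebra has a lattice reduct?
\end{problem}

\section{Optimality of the infinitary Beth theorem}

To bound explicit definitions from below we use the Borel hierarchy, writing $\mathbf\Sigma^0_\alpha$ and $\mathbf\Pi^0_\alpha$ for its classes. Subsets of $\N$ are identified with points of $2^{\N}$. Recall that for $1\leq\beta<\omega_1$ some $\mathbf\Pi^0_\beta$ subset of $2^{\N}$ is not $\mathbf\Sigma^0_\beta$ \cite[Theorem 22.4]{Ke95}.

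\begin{Lemma}\label{Lem:Borel}
Let $\Phi$ be as in Lemma \ref{Lem:Morley}. For each $X\subseteq\N$ let $\St_X$ be a model of $\Phi$ with universe $\N$, such that the sets $\{X:\St_X\vDash R(\vec u)\}$ with $R\in\sigma_0$ are clopen. Then for every $\Sigma_\alpha$ formula $\psi(x)$ and every $s\in\N$, the set $\{X:\A^*(\St_X)\vDash\psi(\bb_s)\}$ is $\mathbf\Sigma^0_{\omega+\alpha}$.
\end{Lemma}

\begin{proof}
The symbols of $\sigma$ have first-order definitions over $\sigma_0$. So there is a finite $n$ such that all the sets $\{X:\St_X\vDash R(\vec u)\}$ with $R\in\sigma$ are $\mathbf\Sigma^0_n$. Then so are the sets $\{X:\vec r\text{ is }\rho\text{-good in }\St_X\}$.

Let $V$ be the countable set consisting of $\bot$, $\top$ and all points, bits, copies, tokens and edges over $\N$, with no side conditions. For $a\in V$, let $a^X\in A^*(\St_X)$ be the class of $a$ if $a\in A(\St_X)$, and the class of $\bot$ otherwise. The map $a\mapsto a^X$ is surjective. Given $\vec a\in V$, the truth of a finite quantifier-free formula at $\vec a^{\,X}$ depends only on finitely many atomic facts about $\St_X$ and on the goodness of finitely many tuples. So it defines a set of finite Borel rank.

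Quantifiers correspond to unions and intersections indexed by $V$. By simultaneous induction on $\alpha$, a $\Sigma_\alpha$ formula evaluated at $\vec a^{\,X}$ defines a $\mathbf\Sigma^0_{\omega+\alpha}$ set, and a $\Pi_\alpha$ formula defines a $\mathbf\Pi^0_{\omega+\alpha}$ set.
\end{proof}

For $1\leq\beta<\omega_1$, let $T_\beta$ be the tree of finite sequences
\[
\langle(\xi_1,n_1),\dots,(\xi_j,n_j)\rangle\qquad\text{with }\beta>\xi_1>\dots>\xi_j\text{ and }n_1,\dots,n_j\in\N.
\]
The \textit{height} of such a node is $\xi_j$, and the height of the root is $\beta$. Each node has infinitely many children of each smaller height, and no other children. We identify $T_\beta$ with $\N$, in such a way that the root is $0$. If $\beta<\ck$, we do this so that the child relation is recursive. For $X\subseteq T_\beta$ put
\[
E_X\coloneqq\{\langle s,s\rangle:s\in T_\beta\}\cup\{\langle s,u\rangle:u\in X\text{ and }u\text{ is a child of }s\},
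\]
and define $K_X$ by recursion on height:
\[
s\in K_X\iff\text{no child of }s\text{ belongs to }X\cap K_X.
\]
Then $K_X$ is a kernel for $E_X$. The next lemma is the familiar coding of Borel sets by well-founded games.

\begin{Lemma}\label{Lem:Games}
The set $\{X:0\in K_X\}$ is not $\mathbf\Sigma^0_\beta$.
\end{Lemma}

\begin{proof}
Whether $s\in K_X$ depends only on which proper descendants of $s$ belong to $X$. We prove the following by induction on $\xi\geq1$. If $s$ has height at least $\xi$ and $Q\subseteq2^{\N}$ is $\mathbf\Pi^0_\xi$, there is a continuous map $g$ from $2^{\N}$ to the sets of proper descendants of $s$ such that $z\in Q\Leftrightarrow s\in K_{g(z)}$.

For $\xi=1$, write the complement of $Q$ as a union of clopen sets $Q_n$, and choose distinct children $u_n$ of $s$ of height $0$. These belong to every $K_X$, so $g(z)=\{u_n:z\in Q_n\}$ works. For $\xi>1$, write the complement of $Q$ as a union of sets $Q_n\in\mathbf\Pi^0_{\xi_n}$ with $1\leq\xi_n<\xi$. Choose distinct children $u_n$ of $s$ of heights $\xi_n$, and let $g_n$ be given by the induction hypothesis for $u_n$ and $Q_n$. The map $g(z)=\bigcup_n(\{u_n\}\cup g_n(z))$ is continuous, since the subtrees involved are disjoint. Moreover, $s\in K_{g(z)}$ if and only if $z$ belongs to no $Q_n$.

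Taking $s=0$, we see that every $\mathbf\Pi^0_\beta$ set is a continuous preimage of $\{X:0\in K_X\}$. Hence this set is not $\mathbf\Sigma^0_\beta$.
\end{proof}

\begin{Theorem}\label{Thm:Optimal}
Both bounds in Theorem \ref{Thm:Beth} are optimal:
\begin{enumerate}[\normalfont 1.]
\item For every $\alpha<\ck$ there is a finite matrix whose logic has truth sets that are implicitly definable but not $\Sigma_\alpha$-definable.
\item For every $\alpha<\omega_1$ there is a finitary logic in a finite language whose truth sets are implicitly definable but not $\Sigma_\alpha$-definable.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\beta=\omega+\alpha$, and let $\sigma_0$ consist of $E$ and the arithmetical symbols. Call a relation $E$ on $\N=T_\beta$ \textit{suitable} if it is reflexive and $u$ is a child of $s$ whenever $E(s,u)$ and $s\neq u$. If $E$ is suitable and $K$ is independent, then
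\[
s\in K\iff s\in K\dn\text{ and there is no }u\in K\smallsetminus\{s\}\text{ with }E(s,u).
\]
By induction on height, $K$ is therefore determined by $K\dn$.

1. Here $\beta<\ck$, so the child relation is definable in arithmetic. Thus some first-order sentence says of an $\omega$-structure that $E$ is suitable. Let $\Phi$ be the path theory given by Lemma \ref{Lem:Morley} for this sentence. Let $\langle\U,P\rangle$ be the disjoint union of all marked $\sigma$-structures with universe $\{1,\dots,j\}$, where $1\leq j\leq m+2$. It approximates every non-empty marked structure. Put $\LL=\LL(\U,P)$.

Let $\langle\A,F\rangle$ and $\langle\A,F'\rangle$ be reduced models of $\LL$. If $\A$ is trivial or $\St_{\A}$ is not a model of $\Phi$, then both $F$ and $F'$ are the least filter on $\A$. Otherwise $E$ is suitable in $\St_{\A}$. By Theorem \ref{Thm:Structure}, the sets $K_F$ and $K_{F'}$ are independent and $K_F\dn=K_{F'}\dn$. Hence $K_F=K_{F'}$, and so $F=F'$. Thus the truth sets of $\LL$ are implicitly definable.

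Let $\St_X$ be the model of $\Phi$ with universe $\N$ in which $E=E_X$. By Lemmas \ref{Lem:Models} and \ref{Lem:Kernels}, the reduction of $\MM(\St_X,K_X)$ is a reduced model of $\LL$ on $\A^*(\St_X)$. If a $\Sigma_\alpha$ formula $\psi(x)$ defined the truth sets of $\LL$, we would have
\[
\{X:0\in K_X\}=\{X:\A^*(\St_X)\vDash\psi(\bb_0)\}.
\]
By Lemma \ref{Lem:Borel} this set would be $\mathbf\Sigma^0_\beta$, contrary to Lemma \ref{Lem:Games}.

2. Now obtain $\Phi$ from the sentence $\forall x\,E(x,x)$, and define $\langle\U,P\rangle$ as before. Let $\LL$ be the extension of $\LL(\U,P)$ by the rules
\[
\rel{Zero}(x_0),\ \rel{Succ}(x_0,x_1),\dots,\rel{Succ}(x_{l-1},x_l),\ E(x_s,x_u)\vdash\bot
\]
for all distinct $s,u\in\N$ such that $u$ is not a child of $s$, where $l=\max\{s,u\}$. This logic is finitary, and its reduced models are reduced models of $\LL(\U,P)$. Suppose that $\langle\A,F\rangle$ is a non-trivial one and that $\St_{\A}$ is a model of $\Phi$. Since $\top\in F$ and $\bot\notin F$, the new rules force $E$ to be suitable in $\St_{\A}$. So implicit definability follows as in 1. The matrices $\MM(\St_X,K_X)$ validate the new rules, because no evaluation designates all their premises. Hence the failure of $\Sigma_\alpha$-definability also follows as in 1.
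\end{proof}

A countable conjunction of first-order formulas is equivalent to a $\Sigma_{\omega+1}$ formula. So the case $\alpha=\omega+1$ gives:

\begin{Corollary}
There is a finite matrix whose logic has implicitly definable truth sets that are not defined by any first-order formula, nor by any set of first-order formulas.
\end{Corollary}

\begin{Remark}
Finitarity cannot be dropped from Theorem \ref{Thm:Beth}. Obtain $\Phi$ from a sentence saying that $E$ is the total relation and that two unary predicates $H$ and $H'$ are complementary. Let $\langle\U,P\rangle$ be as in the proof of Theorem \ref{Thm:Optimal}, and let $\St_X$ be the model of $\Phi$ with $H=X$. Fix a non-Borel function $j\colon2^{\N}\to\{0,1\}$. Extend $\LL(\U,P)$ by one rule for each $X\subseteq\N$. Its premises are $\rel{Zero}(x_0)$, all $\rel{Succ}(x_i,x_{i+1})$, all $H(x_i)$ with $i\in X$, and all $H'(x_i)$ with $i\notin X$. Its conclusion is $\op{bit}(x_{j(X)})$.

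In a non-trivial reduced model with $\St_{\A}\cong\St_X$, this rule and independence force $K_F=\{j(X)\}$. By Theorem \ref{Thm:Structure}, the truth sets are therefore implicitly definable. On the other hand, each $\MM(\St_X,\{j(X)\})$ validates all the new rules. By Lemma \ref{Lem:Borel}, a definition of the truth sets in $L_{\omega_1\omega}$ would make $j$ Borel.
\end{Remark}

\end{document}
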